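\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}_G}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\prop}{prop}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Banach strong Novikov conjecture for polynomially contractible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Engel's theorems on the rational injectivity of assembly maps for polynomially contractible groups, with a better exponent. Continuity of $K$-theory takes the place of smooth subalgebras, and one curvature computation takes the place of algebraic $K$-theory and cyclic homology.
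\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $G$ is a finitely generated group with a fixed word length $|\cdot|$. We reprove the two main theorems of Engel \cite{engel}. For the first, suppose that there is a largest integer $d$ with $H_d(G;\IC)\neq 0$.

\paragraph{Main Theorem I}
\emph{Suppose that $G$ is of type $F_{N+1}$ and polynomially contractible up to order $N$, where $N\ge\max(d-1,0)$. Then the assembly map $RK_*(BG)\to K_*(B^p_rG)$ is rationally injective for every $p\in[1,\infty)$ with $(p-1)d\le 1$.}

\medskip
Engel's statement is the case $N=d$, $p=(d+2)/(d+1)$.

\paragraph{Main Theorem II}
\emph{Suppose that $G$ is of type $F_\infty$ and polynomially contractible.}
\begin{enumerate}
\item \emph{The assembly map $RK_*(BG)\to K_*(\ell^1G)$ is rationally injective.}
\item \emph{So is the assembly map $RK_*(BG)\to K_*(C^*_rG)$, provided $G$ has Property (RD).}
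\end{enumerate}

\paragraph{Definitions}
\begin{itemize}
\item A \emph{completion} of $\IC G$ is its completion in a submultiplicative norm. The operator norm on $\ell^pG$ gives $B^p_rG$, so that $B^1_rG=\ell^1G$ and $B^2_rG=C^*_rG$.

\item The \emph{assembly map} $\mu_A\colon RK_*(BG)\to K_*(A)$ of a completion $A$ is the pairing with the Mishchenko bundle $EG\times_GA$; see \cite{kasparov}, and \cite{DG} for Banach algebras. It is natural in $A$. We write it out in Section~\ref{sec:character}.

\item For $a\in\IC G$ let $\prop a$ be the largest length of an element of $\supp a$. \emph{Property (RD)} provides constants $C,s$ with $\|a\|_{C^*_rG}\le C(1+\prop a)^s\|a\|_{\ell^2}$ for all $a\in\IC G$.

\item \emph{Polynomial contractibility up to order $N$} has two meanings in \cite{engel}. One asks for polynomial bounds on the Dehn functions $d^k$ of Ji--Ramsey, the other on Riley's functions $\delta^{(k)}$ and $\eta^{(k)}$, in both cases for $1\le k\le N$. If no order is mentioned, all orders are meant. We cover both meanings; the functions are recalled in Section~\ref{sec:fillings}.

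\item An \emph{$n$-cocycle} is an alternating, left-invariant function $c\colon G^{n+1}\to\IC$ satisfying $\sum_i(-1)^ic(g_0,\dots,\widehat{g_i},\dots,g_{n+1})=0$. It has \emph{polynomial growth} if $|c(\bar g)|$ is bounded by a polynomial in $\diam\bar g$. It defines a multilinear form on $\IC G$ by
\[
\tau_c(a_0,\dots,a_n):=\sum_{g_0\cdots g_n=e}a_0(g_0)\cdots a_n(g_n)\,c(g_0,g_0g_1,\dots,g_0\cdots g_n).
\]
\end{itemize}

\subsection{Related work}

\paragraph{Relation to Engel's proof}
The proof in \cite{engel} constructs Fr\'echet algebras of quasi-local operators, shows that they are closed under holomorphic functional calculus, and derives kernel estimates for their elements. Lemma~\ref{lem:limit} replaces all of this. Since we use one cocycle at a time, we need no completed homology theory and no estimates on chain homotopies; this also accounts for the better exponent. Finally, we bypass the comparison theorems for the algebraic and homotopy $K$-theory of group rings over the Schatten ideals. We keep two of Engel's ideas: Young's inequality, and the inductive filling of simplices \cite[Proposition~5.1 and Theorem~4.3]{engel}. What we need of them is proved below.

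\paragraph{Relation to Connes--Moscovici}
The strategy of pairing $\tau_c$ with $K$-theory, and the use of Property (RD) for this purpose, are due to Connes--Moscovici \cite{CM}. Proposition~\ref{prop:index} is a form of their higher index theorem. We prove it directly, with a differential algebra of Connes \cite[Chapter~III]{connes} and the connection used by Lott \cite{lott}. That polynomial fillings give polynomial cocycles goes back to Ogle \cite{ogle}, Meyer \cite{meyer} and Ji--Ramsey \cite{JR}.

\paragraph{Exponential weights}
Weights $t^{|g|}$ with $t\to1$ occur in the work of Bost \cite{bost}, Lafforgue \cite{lafforgue} and Puschnigg \cite{puschnigg}. The closest precedent is Ji--Ogle \cite{JO}, who combine weighted $\ell^1$-algebras with local cyclic homology to treat Lafforgue's maximal unconditional completion. We put such weights on an arbitrary norm. For $C^*_rG$, Ma--Tiwari--Yu \cite{MTY} also compare $K$-groups using estimates on finitely supported elements only.

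\subsection{A related open question}

Engel asks whether the two meanings of polynomial contractibility agree \cite[Section~1.2]{engel}. Proposition~\ref{prop:riley} shows that Riley's version implies that of Ji--Ramsey. We do not address the converse.

\subsection{Idea of the proof of the main theorems}

Every completion $B$ is the inductive limit of completions $B_t$ in which propagation is penalized exponentially. A class $x$ with $\mu_B(x)=0$ therefore dies already in some $B_t$. On $B_t$ the forms $\tau_c$ of polynomial growth are bounded by H\"older's inequality or by Property (RD). Chern--Weil theory then gives $\langle[c],\ch x\rangle=0$, and polynomial contractibility supplies enough cocycles to conclude $\ch x=0$.

\section{Weighted completions of group rings}

Let $B$ be a completion of $\IC G$, with norm $\|\cdot\|$.

\begin{defn}
For $t>1$ and $a\in\IC G$ put
\[
\|a\|_{(t)}:=\inf\Big\{\sum_j t^{\prop b_j}\|b_j\| \ :\ a=\sum_j b_j\text{ is a finite sum in }\IC G\Big\}.
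\]
Then
\begin{equation}\label{eq:squeeze}
\|a\|\le\|a\|_{(t)}\le t^{\prop a}\|a\|,
\end{equation}
and $\|\cdot\|_{(t)}$ is submultiplicative because $\prop(ab)\le\prop a+\prop b$. We write $B_t$ for the resulting completion.
\end{defn}

\begin{lem}\label{lem:limit}
If $x\in RK_*(BG)$ and $\mu_B(x)=0$, then $\mu_{B_t}(x)=0$ for some $t>1$.
\end{lem}

\begin{proof}
By \eqref{eq:squeeze}, the norms $\|a\|_{(t)}$ decrease to $\|a\|$ as $t\downarrow1$, for each $a\in\IC G$. As $\IC G$ is dense in all these algebras, $B$ is the Banach inductive limit of the $B_t$. Topological $K$-theory commutes with inductive limits of Banach algebras along contractive homomorphisms, injective or not \cite[Sections~3.3, 5.2 and 8.1]{blackadar}. Hence $K_*(B)=\varinjlim K_*(B_t)$, and the claim follows from the naturality of $\mu$.
\end{proof}

\subsection{Convolution estimates}

\begin{lem}\label{lem:bounded}
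Let $c$ be an $n$-cocycle of polynomial growth. Assume that
\begin{enumerate}
\item[(a)] $B=B^p_rG$ with $(p-1)n\le1$, or
\item[(b)] $B=C^*_rG$ and $G$ has Property (RD).
\end{enumerate}
Then $\tau_c$ is bounded with respect to $\|\cdot\|_{(t)}$ for every $t>1$.
\end{lem}

\begin{proof}
For $a_0,\dots,a_n\in\IC G$ put $I:=\sum_{g_0\cdots g_n=e}\prod_i|a_i(g_i)|$.

In case (a) with $n\ge1$, write $\prod_i|a_i(g_i)|=\prod_j\prod_{i\ne j}|a_i(g_i)|^{1/n}$ and apply H\"older's inequality with $n+1$ equal exponents. Any $n$ of the variables $g_i$ range freely over $G$ and determine the remaining one. So with $q=(n+1)/n\ge p$ we get
\[
I\le\prod_j\Big(\prod_{i\ne j}\|a_i\|_{\ell^q}^q\Big)^{1/(n+1)}=\prod_i\|a_i\|_{\ell^q}\le\prod_i\|a_i\|_{\ell^p}\le\prod_i\|a_i\|.
\]
For $n=0$ this bound is just $|a_0(e)|\le\|a_0\|$. In case (b), $I$ is a matrix coefficient of the convolution product of the functions $|a_i|$, so
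\[
I\le\prod_i\big\||a_i|\big\|\le\prod_iC(1+\prop a_i)^s\|a_i\|_{\ell^2}\le\prod_iC(1+\prop a_i)^s\|a_i\|.
\]

The values of $c$ that contribute to $\tau_c(a_0,\dots,a_n)$ are bounded by a polynomial in $\sum_i\prop a_i$. In both cases we obtain
\[
|\tau_c(a_0,\dots,a_n)|\le C_t\prod_it^{\prop a_i}\|a_i\|.
\]
Decomposing each $a_i$ as a finite sum and taking infima gives the bound $C_t\prod_i\|a_i\|_{(t)}$.
\end{proof}

\section{Polynomial contractibility and growth of cocycles}\label{sec:fillings}

Let $G$ be of type $F_{N+1}$. Choose a model of $EG$ whose $(N+1)$-skeleton $X$ is a simplicial complex with finitely many $G$-orbits of simplices, and fix a vertex $x_0$.

\subsection{The Dehn functions of Ji--Ramsey}

The \emph{mass} of an integral chain is its number of simplices, counted with multiplicity. For $1\le k\le N$, the number $d^k(m)$ is the least one such that every $k$-cycle in $X$ of mass at most $m$ bounds a chain of mass at most $d^k(m)$. Whether $d^k$ is polynomially bounded does not depend on the model \cite[Section~2]{JR}.

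\begin{proposition}\label{prop:cocycles}
If $d^1,\dots,d^N$ are polynomially bounded, then every class in $H^n(G;\IC)$ with $n\le N+1$ is represented by a cocycle of polynomial growth.
\end{proposition}

\begin{proof}
We define an equivariant chain map $\Delta\colon\IZ[G^{k+1}]\to C_k(EG)$ by prescribing it on the tuples $\bar g=(e,g_1,\dots,g_k)$. Let $\Delta(e)=x_0$, let $\Delta(e,g)$ be a shortest edge path from $x_0$ to $gx_0$, and for $k\ge2$ let $\Delta\bar g$ be a chain of least mass bounding the cycle $\Delta\partial\bar g$. If $m_k(R)$ is the largest mass of $\Delta\bar g$ with $\diam\bar g\le R$, then
\[
m_1(R)\le CR,\qquad m_k(R)\le d^{k-1}\big((k+1)\,m_{k-1}(R)\big)\quad(2\le k\le N+1).
\]
So $m_n$ is polynomially bounded.

Being an augmentation-preserving map of free resolutions, $\Delta$ is a homotopy equivalence. Every class is therefore represented by $z\circ\Delta$, for an invariant cellular cocycle $z$. There are finitely many orbits of $n$-cells, so $z$ is bounded and $|z(\Delta\bar g)|\le\|z\|_\infty\, m_n(\diam\bar g)$. Antisymmetrizing preserves both the class and this bound.
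\end{proof}

\subsection{The two-variable functions of Riley}

A map from a combinatorial cell complex is \emph{singular combinatorial} if every open cell either maps homeomorphically onto an open cell or \emph{collapses}, meaning that it maps into the image of its own boundary. The volume of such a sphere or disc is the number of its non-collapsed top cells. Its diameter is measured in the $1$-skeleton of the domain, with collapsed edges of length zero. Then $\delta^{(k)}(m,l)$ and $\eta^{(k)}(m,l)$ are the least numbers such that every $k$-sphere of volume at most $m$ and diameter at most $l$ bounds a disc of volume at most $\delta^{(k)}(m,l)$, and a disc of diameter at most $\eta^{(k)}(m,l)$; see \cite{riley} and \cite[Section~3.2]{engel}.

The argument in \cite{engel} uses one disc satisfying both bounds. If the hypothesis is read in that way, one runs the induction of Proposition~\ref{prop:cocycles} with discs in place of chains, recording diameters as well as volumes, and the rest of this subsection can be skipped. The next proposition serves to cover the literal definition, in which the two discs may differ.

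\begin{proposition}\label{prop:riley}
If $\delta^{(1)},\dots,\delta^{(N)}$ are polynomially bounded, then so are $d^1,\dots,d^N$.
\end{proposition}

\begin{proof}
Write $CY$ for the cone on $Y$. We extend the inclusion of $X^{(N)}$ to a singular combinatorial map $h\colon CX^{(N)}\to X$, sending the apex to $x_0$, so that for every simplex $\sigma$ the cone $C\sigma$ is divided into a small number of cells. Here \emph{small} means bounded by a polynomial in the distance from $\sigma$ to $x_0$. This suffices: split a cycle into its connected components, translate each of them close to $x_0$, and fill it by the image of its cone.

We use induction on $k=\dim\sigma$. For $k=0$ take a shortest edge path. For $k=1$ the ordinary Dehn function is polynomially bounded, so we can take a small van Kampen diagram, made into a disc by a collar of collapsed cells.

Let $k\ge2$. The sphere $S=\sigma\cup C\partial\sigma$ has a small number $m$ of cells. Its volume and diameter are at most $m$, so its cycle bounds a chain $a$ of small mass.\footnote{This remains true if Riley's functions are computed in another model $X'$. Filling inductively gives an equivariant map $F\colon X^{(N)}\to X'$ that is singular combinatorial on a subdivision of each simplex. The non-collapsed cells of $S$ are copies of simplices of $X$; subdividing them makes $Fh|_S$ singular combinatorial with $O(m)$ cells. Fill it in $X'$, and return to $X$ by an equivariant chain map and chain homotopy. These multiply masses by a bounded factor, as there are finitely many orbits of cells.} Discarding components, we may assume that $h(S)\cup\supp a$ is connected; let $Y$ be its $k$-skeleton. It is small and contains $x_0$, so by induction
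\[
W:=h\big(Y\cup CY^{(k-1)}\big)
\]
is a small connected complex of dimension at most $k$. Now $Y\cup CY^{(k-1)}$ is homotopy equivalent to a wedge of $k$-spheres. By Hurewicz's theorem, a $k$-sphere in $Y$ whose cycle vanishes is therefore null-homotopic in $W$.

Make a list of simplices: first $\sigma$, then the simplices of $a$ with multiplicity, then all simplices of $W$. Order the vertices of each, and insert edges into the list so that every simplex begins where the preceding one ends, using only edges of $Y$ until $a$ is exhausted. Write down all the vertices in order, repeating the last vertex of each simplex $k+2$ times. This yields a sequence $v_0,v_1,\dots$ of small length.

The simplices $\{i,\dots,i+k+1\}$ on its index set form a $(k+1)$-disc $\Sigma$, and $i\mapsto v_i$ is a simplicial map $\Sigma\to X$. The non-collapsed top simplices are exactly those listed for $a$. Swapping two middle vertices in them where necessary, we arrange that $\Sigma$ represents $a$.

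Identify the face $\{0,\dots,k\}$ of $\Sigma$ with $\sigma$, and let $S'$ be the sphere obtained from $S$ by replacing $\sigma$ with the rest of $\partial\Sigma$. Had the list stopped after $a$, this sphere would lie in $Y$ and have zero cycle. The remainder of $\Sigma$ only moves it by a homotopy in $W$. So $S'$ is null-homotopic in $W$. It also maps onto $W$, since every simplex of $W$ is the image of a boundary face $\{i,i+2,\dots,i+k+1\}$. Hence $S'$ bounds a single collapsed cell. This cell and $\Sigma$ together form the required disc $C\sigma$.
\end{proof}

\section{The character of the Mishchenko bundle}\label{sec:character}

We first write out the assembly map. A class $x\in RK_j(BG)$ comes from a finite complex. Let $U\subset\IR^M$ be an open regular neighbourhood of this complex, with $M\equiv j\bmod 2$, and let $f\colon U\to BG$ be the induced map. By Poincar\'e duality, $x=f_*(u\cap[U])$ for a compactly supported class $u=[Q]-[Q_0]\in K^0_c(U)$. Here $Q$ is a smooth family of complex projection matrices, equal to the constant $Q_0$ outside a compact set. For $\alpha\in H^n(G;\IC)$ we have
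\begin{equation}\label{eq:duality}
\langle\alpha,\ch x\rangle=\pm\int_U(\ch Q-\ch Q_0)\wedge f^*\alpha .
\end{equation}
The class $\mu_A(x)$ is the product of $u$ with the pulled-back Mishchenko bundle, extended by zero to $\IR^M$ and read in $K_j(A)$ through Bott periodicity. So if that bundle is the range of a family $P$ of idempotent matrices over $A$, then
\begin{equation}\label{eq:assembly}
\mu_A(x)=[E(Q)]-[E(Q_0)]\in K_0\big(C_0(\IR^M,A)\big),\qquad E(Q):=Q\otimes P+Q_0\otimes(1-P).
\end{equation}
Both idempotents equal $Q_0\otimes1$ outside a compact subset of $U$, and so extend to $S^M$.

\begin{proposition}\label{prop:index}
Let $c$ be an $n$-cocycle and $A$ a completion of $\IC G$ in whose norm $\tau_c$ is bounded. If $\mu_A(x)=0$, then $\langle[c],\ch x\rangle=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: $c$ as a trace.}
Let $V$ have basis $(\xi_g)_{g\in G}$, permuted by left translation, and let $V_0$ be the span of the differences $\xi_g-\xi_h$. On the graded algebra $\Omega:=\Lambda^*V_0\rtimes G$ put
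\[
\dG(\lambda g):=(\xi_g-\xi_e)\lambda g .
\]
This is the graded commutator with $-\xi_e$, hence a derivation of square zero. With $h_i=g_0\cdots g_i$ we have
\begin{equation}\label{eq:forms}
g_0\,\dG g_1\cdots\dG g_k=(\xi_{h_1}-\xi_{h_0})\cdots(\xi_{h_k}-\xi_{h_{k-1}})\,h_k ,
\end{equation}
and these elements span $\Omega^k$.

Regard $c$ as a functional on $\Lambda^{n+1}V$. Define $T(\lambda g):=c(\xi_e\lambda)$ if $g=e$ and $\deg\lambda=n$, and $T(\lambda g):=0$ otherwise. The cocycle identity says that $c$ vanishes on $\Lambda^{n+1}V_0$. So $\xi_e$ may be replaced here by any affine combination of the $\xi_h$; in particular, $T$ is $G$-invariant on $\Lambda^nV_0$. It follows that $T$ is a graded trace. Clearly $T\dG=0$, and \eqref{eq:forms} gives
\[
T(a_0\,\dG a_1\cdots\dG a_n)=\tau_c(a_0,\dots,a_n).
\]

Give $\Omega^k$ the largest seminorm with $\|a_0\,\dG a_1\cdots\dG a_k\|\le\prod_i\|a_i\|_A$. Then $\dG$ is bounded, the products $\Omega^k\times\Omega^l\to\Omega^{k+l}$ are bounded by the Leibniz rule, and $T$ is bounded by hypothesis. All three pass to the degreewise Hausdorff completion $\widehat\Omega$, and $\widehat\Omega^0=A$.

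\medskip
\emph{Step 2: Chern forms.}
Consider smooth $\widehat\Omega$-valued forms on a manifold, with the Koszul sign rule and the differential $D=\dd+\dG$. Applying $T$ gives ordinary forms, and $TD=\dd T$. For a smooth family $E$ of idempotent matrices over $A$ put
\[
\ch_c(E):=T\tr\big(E\exp(\kappa(DE)^2)\big),\qquad\kappa=i/2\pi .
\]
Only finitely many terms contribute. This form is closed: $\dd\,T\tr(E(DE)^{2k})=T\tr((DE)^{2k+1})$, which vanishes because $DE$ anticommutes with the involution $2E-1$. It is additive under direct sums. If $Q$ is a family of complex projections, then
\[
(Q\otimes E)\big(D(Q\otimes E)\big)^2=Q(\dd Q)^2\otimes E+Q\otimes E(DE)^2
\]
with commuting summands, so $\ch_c(Q\otimes E)=\ch Q\wedge\ch_c(E)$.

\medskip
\emph{Step 3: the Mishchenko bundle.}
Let $\widetilde U\to U$ be the $G$-covering classified by $f$. Choose a finite open cover $(U_i)$ of $U$, equivariant locally constant maps $\gamma_i\colon\widetilde U|_{U_i}\to G$, and a subordinate partition of unity $\rho_i=\varphi_i^2$ with smooth $\varphi_i$. On $\widetilde U$ form the column $v=(\varphi_i\gamma_i^{-1})_i$ and the row $w=(\varphi_i\gamma_i)_i$. Then $wv=1$, and $P:=vw$ descends to an idempotent on $U$ whose range is $\widetilde U\times_GA$.

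Put $\theta:=wDv$. From $wDP=\theta w+Dw$ and $(DP)v=Dv-v\theta$ we get $P(DP)^2=v(D\theta+\theta^2)w$. Since $\sum\varphi_i\dd\varphi_i=0$ and $g\,\dG(g^{-1})=\xi_e-\xi_g$,
\[
\theta=\xi_e-\xi,\qquad\text{where }\xi:=\sum_i\rho_i\xi_{\gamma_i}.
\]
Thus $\theta^2=0$ and $D\theta=-\dd\xi$. Using $\xi$ in place of $\xi_e$ in the definition of $T$, we find
\[
\ch_c(P)=T\exp(-\kappa\,\dd\xi)=\pm\frac{\kappa^n}{n!}\sum_{i_0,\dots,i_n}c(\gamma_{i_0},\dots,\gamma_{i_n})\,\rho_{i_0}\,\dd\rho_{i_1}\wedge\dots\wedge\dd\rho_{i_n}.
\]
The \v{C}ech cocycle $c(\gamma_{i_0},\dots,\gamma_{i_n})$ represents $f^*[c]$, and up to sign the sum is its usual de Rham representative \cite[\S9]{BT}. So $\ch_c(P)$ represents a non-zero multiple of $f^*[c]$.

\medskip
\emph{Step 4: Stokes' theorem.}
Let $\mu_A(x)=0$. By \eqref{eq:assembly}, after adding constant blocks the idempotents $E(Q)$ and $E(Q_0)$ are homotopic over $S^M$. Smooth approximation followed by the Riesz projection makes the homotopy smooth. As $\ch_c$ is closed on $S^M\times[0,1]$, we get
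\[
\int_U\big(\ch_cE(Q)-\ch_cE(Q_0)\big)=0 .
\]
To separate the two summands of $E(Q)$, take a smooth path $R_s$ of rank-one projections in $M_2(\IC)$ with $R_1=1-R_0$, and put
\[
E_s(Q):=R_0\otimes Q\otimes P+R_s\otimes Q_0\otimes(1-P).
\]
The idempotents $E_s(Q)$ and $E_s(Q_0)$ agree outside a fixed compact subset of $U$. By Stokes' theorem again, $\int_U(\ch_cE_s(Q)-\ch_cE_s(Q_0))$ does not depend on $s$. It vanishes at $s=0$, and by Step~2 its value at $s=1$ is
\[
\int_U(\ch Q-\ch Q_0)\wedge\ch_c(P).
\]
By Step~3 and \eqref{eq:duality}, this is a non-zero multiple of $\langle[c],\ch x\rangle$.
\end{proof}

\section{Proof of the main theorems}

Let $B$ be $B^p_rG$, $\ell^1G$ or $C^*_rG$, according to the statement to be proved, and let $x\in RK_*(BG)$ be such that $\mu_B(x)$ is torsion. We must show that $x$ is torsion. Passing to a multiple, we may assume $\mu_B(x)=0$. By Lemma~\ref{lem:limit}, $\mu_{B_t}(x)=0$ for some $t>1$.

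Let $\alpha\in H^n(G;\IC)$ be non-zero. In Main Theorem~I this forces $n\le d\le N+1$. In all cases, Propositions~\ref{prop:cocycles} and~\ref{prop:riley} provide a cocycle $c$ of polynomial growth representing $\alpha$. By Lemma~\ref{lem:bounded}, $\tau_c$ is bounded on $B_t$: use (a) for Main Theorem~I, (a) with $p=1$ for Main Theorem~II.1, and (b) for Main Theorem~II.2. Proposition~\ref{prop:index} with $A=B_t$ now gives $\langle\alpha,\ch x\rangle=0$.

Since $\alpha$ was arbitrary, $\ch x=0$. The homological Chern character is a rational isomorphism, so $x$ is torsion.\qed

\end{document}
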